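\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newcommand{\mc}{\mathcal}
\newcommand{\ep}{\varepsilon}
\newcommand{\si}{\sigma}
\newcommand{\1}{\mathbf 1}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\sq}[4]{$#1$ & \texttt{#2} & #3 & #4\\}
\DeclareMathOperator{\disj}{dp}

\title{Supersaturation for families of permutations of every size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Two permutations are disjoint if they agree nowhere. Balogh, Das, Liu, Sharifzadeh and Tran proved that initial segments of the lexicographic order on $S_n$ minimise the number of disjoint pairs for sizes very close to $k(n-1)!$ with $k=O(\sqrt n)$, and suggested that this might hold for all sizes. We prove that it holds for every size and every $n\ne5$. For $n\ge12$ we also characterise the optimal families. The main tool is a removal lemma for integer-valued functions on $S_n$ with small explicit constants. The smaller orders are handled by averaging over weighted Latin squares.
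\end{abstract}

\maketitle

\section{Introduction}

The Erd\H{o}s--Ko--Rado Theorem~\cite{EKR} determines how large a uniform set family can be if no two of its members are disjoint. Beyond this size disjoint pairs are unavoidable, and the supersaturation problem asks how few of them there can be. For set families, Das, Gan and Sudakov~\cite{DGS} showed that small initial segments of the lexicographic order are optimal when the ground set is large. Here we study the same problem for permutations.

Permutations $\si,\pi\in S_n$ are \emph{disjoint} if $\si(i)\ne\pi(i)$ for all $i$. Let $\disj(\mc F)$ be the number of disjoint pairs in $\mc F\subseteq S_n$, and call $\mc F$ \emph{intersecting} if there are none. Deza and Frankl~\cite{DF} proved that an intersecting family has at most $(n-1)!$ members. Cameron and Ku~\cite{CK} and Larose and Malvenuto~\cite{LM} showed that only the \emph{cosets} $\mc T_{(i,j)}=\{\si:\si(i)=j\}$ attain this bound. More recently, Inozemtsev, Kolupaev and Kupavskii~\cite{IKK}, and in the full range Cao and Zhang~\cite{CZ}, proved that the largest families without $k+1$ pairwise disjoint members are the unions of $k$ disjoint cosets. Such unions are also the natural candidates for supersaturation.

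\begin{defn}[The family $\mc T(n,s)$]
For $0\le s\le n!$, let $\mc T(n,s)$ consist of the $s$ permutations $\si$ whose words $\si(1)\si(2)\dots\si(n)$ come first lexicographically. If $s=k(n-1)!+r$ with $0\le r<(n-1)!$, it is made up of $\mc T_{(1,1)},\dots,\mc T_{(1,k)}$ and $r$ members of $\mc T_{(1,k+1)}$.
\end{defn}

Balogh, Das, Liu, Sharifzadeh and Tran~\cite{BDLST} proved that $\mc T(n,s)$ is optimal when $(n-1)!$ divides $s$, and also when $s=(k+\ep)(n-1)!$ with $k\le cn^{1/2}$ and $|\ep|\le ck^{-3}$, for a small constant $c$. They asked what happens at other sizes, such as $1.5(n-1)!$, and proposed $\mc T(n,s)$ as a candidate throughout. Our first result removes both restrictions on $s$, and it does not require $n$ to be large. We write $d_n$ for the number of derangements in $S_n$.

\begin{theorem}\label{thm:main}
Let $n\ge2$ and $n\ne5$. If $\mc F\subseteq S_n$ has size $s=k(n-1)!+r$, where $0\le r<(n-1)!$, then
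\[
\disj(\mc F)\ge\disj(\mc T(n,s))=\left(\binom k2(n-1)!+kr\right)\frac{d_n}{n-1}.
\]
\end{theorem}

We have not been able to decide the one remaining case, $n=5$.

Our second result describes the families that attain the minimum. Call a function on $S_n$ \emph{integer linear} if it is an integer combination of characteristic functions of cosets.

\begin{theorem}\label{thm:equality}
Let $n\ge12$. A family $\mc F\subseteq S_n$ satisfies $\disj(\mc F)=\disj(\mc T(n,|\mc F|))$ if and only if $\1_{\mc F}=z+\1_{\mc I}$ or $\1_{\mc F}=z-\1_{\mc I}$ for some integer linear function $z$ and some intersecting family $\mc I$.
\end{theorem}

As in~\cite{BDLST}, the spectrum of the derangement graph shows that an optimal family is close to a linear function, and a local argument finishes the proof. The stability theorems of Ellis, Filmus and Friedgut~\cite{EFF} and of Filmus~\cite{Filmus} are too coarse for the step in between: at a general size they locate the family, at best, up to an unspecified constant number of cosets. We therefore work with all integer-valued functions. The problem then becomes invariant under subtracting cosets, so that $k$ disappears, and we prove a removal lemma whose error is a fraction of one coset.

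\medskip
\noindent\textbf{Outline and notation.} Section~\ref{sec:large} proves both theorems for $n\ge12$, Section~\ref{sec:small} treats the smaller orders, and Section~\ref{sec:conc} discusses what remains open. Three technical lemmas are proved in Appendix~\ref{app:est}, and the Latin squares we use are listed in Appendix~\ref{app:latin}.

Throughout, $N=(n-1)!$ and $u=1/n$. For functions on $S_n$ we write $\int f=N^{-1}\sum_\si f(\si)$, so that each coset has measure $1$. We set $\ip fg=\int fg$, $\|f\|^2=\ip ff$ and $\E f=u\int f$. The positive and negative parts of $f$ are $f_+,f_-\ge0$. A \emph{line} of a matrix $A=(a_{ij})$ is a row or a column, and $|A|^2=\sum a_{ij}^2$. We use $|d_m-m!/e|<1/(m+1)$ without comment.

\section{Supersaturation for $n\ge12$}\label{sec:large}

In this section we restate the problem for integer-valued functions and solve it in that form. We assume $n\ge12$, although the definitions and the identity~\eqref{eq:Q} apply to all $n\ge2$.

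\subsection{The derangement graph}

The \emph{derangement graph} has vertex set $S_n$, and its edges are the disjoint pairs. A permutation outside a coset has exactly $D=d_n/(n-1)=d_{n-1}+d_{n-2}$ neighbours in it. Let $M$ be the adjacency matrix divided by $D$, and put
\[
\rho=\frac DN\ge\frac{0.3678}{1-u},\qquad \nu=\frac{n-1}{n(n-2)}\le\frac{11}{120}.
\]
Let $x_{ij}$ be the characteristic function of $\mc T_{(i,j)}$, let $U$ be the span of these functions, and let $U_1=\{\ell\in U:\int\ell=0\}$. Since $Mx_{ij}=1-x_{ij}$, the operator $M$ acts as $n-1$ on the constants and as $-1$ on $U_1$.

Write $\ell_A=\sum a_{ij}x_{ij}$. Every member of $U_1$ is $\ell_A$ for a unique matrix $A$ with zero line sums, and for such $A$ a direct calculation gives
\begin{equation}\label{eq:lin}
\|\ell_A\|^2=\frac{|A|^2}{1-u},\qquad \ip{\ell_A}{x_{ij}}=\frac{a_{ij}}{1-u}.
\end{equation}
Suppose that $\phi$ is supported on a coset $\mc C$ and $\int\phi=0$, and let $\ell=\ell_A$ be its projection onto $U$. By~\eqref{eq:lin}, $A$ vanishes on the row and the column of $\mc C$. Applying~\eqref{eq:lin} in $\mc C\cong S_{n-1}$, and then Cauchy--Schwarz to $\|\ell\|^2=\ip\phi{\ell\1_{\mc C}}$, we get
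\begin{equation}\label{eq:coset}
\|\ell\1_{\mc C}\|^2=\frac{|A|^2}{n-2}=\nu\|\ell\|^2,\qquad \|\ell\|^2\le\nu\|\phi\|^2.
\end{equation}

\begin{lemma}\label{lem:spec}
The eigenvalues of $M$ on $U^\perp$ lie in $[-\frac1{80},\nu+\frac1{80}]$.
\end{lemma}

\begin{proof}
The eigenvalues $\eta_\lambda$ of the derangement graph are indexed by the partitions $\lambda$ of $n$, and those on $U^\perp$ have $\lambda_1\le n-2$. We use two results of Renteln~\cite{Renteln}. First, $|\eta_\lambda|\le d_m/(m-1)$ for every partition of $m$ other than $(m)$, while $\eta_{(m)}=d_m$. Second, $\eta_\lambda=\pm\eta_{\lambda'}\pm h\eta_{\lambda''}$ and $\eta_\emptyset=1$. Here $\lambda''$ is obtained by deleting the first column, and $\lambda'$ by deleting the $h$ cells of the first row and column.

For $(n-2,2)$ and $(n-2,1,1)$ we get the bounds $\frac{n-1}{n-3}d_{n-2}$ and $nd_{n-3}+1$, both less than $(\nu+\frac1{80})D$. Any other $\lambda$ is a hook with at least four rows, a non-hook with at least three rows (so that $6\le h\le n-1$), or a two-row partition with $3\le\lambda_2\le n-6$. Using the recurrence twice in the last case, we bound $|\eta_\lambda|$ respectively by
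\[
1+nd_{n-4},\qquad d_{n-6}+\tfrac{n-1}{n-4}d_{n-3},\qquad d_{n-7}+(n-2)\left(d_{n-8}+\tfrac{n-3}{n-5}d_{n-4}\right).
\]
The ratios of these bounds to $D$ decrease with $n$, and are below $0.012$ at $n=12$.
\end{proof}

Given $f:S_n\to\Z$, write $\int f=k+\ep$ with $k\in\Z$ and $0\le\ep\le1$, and let $h$ be the projection of $f$ onto $U^\perp$. Define $Q(f)=\ip h{(I+M)h}-\ep(1-\ep)$. As $\ip f{(I+M)f}=(k+\ep)^2+\ip h{(I+M)h}$, we also have
\begin{equation}\label{eq:Q}
Q(f)=\int f(f-1)+\ip f{Mf}-k(k-1)-2k\ep.
\end{equation}
In particular,
\begin{equation}\label{eq:QF}
Q(\1_{\mc F})=\frac2{ND}\big(\disj(\mc F)-\disj(\mc T(n,|\mc F|))\big).
\end{equation}
We call $f$ and $g$ \emph{equivalent} if $f-g$ or $f+g$ is integer linear. By the definition of $Q$, equivalent functions have the same value of $Q$. We shall prove the following.

\begin{theorem}\label{thm:int}
Let $n\ge12$. If $f:S_n\to\Z$ satisfies $Q(f)\le0$, then $f$ is equivalent to the characteristic function of an intersecting family.
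\end{theorem}

\subsection{A removal lemma}

The first step is to show that, up to equivalence, such a function has little mass outside one coset.

\begin{lemma}\label{lem:removal}
If $f:S_n\to\Z$ and $Q(f)\le0$, then $f$ is equivalent to a function $g$ with $0\le\int g\le1$ such that either $g\ge0$, or some coset $\mc C$ satisfies
\[
\int_{S_n\setminus\mc C}g_+\le\frac27\qquad\text{and}\qquad\int_{S_n\setminus\mc C}g_-\le\frac1{10}.
\]
\end{lemma}

We need two tools, whose proofs are in Appendix~\ref{app:est}. One rounds the linear part of $f$. The other finds a dense coset by a moment calculation, in the spirit of~\cite{EFF}.

\begin{lemma}\label{lem:round}
Suppose the projection of $f:S_n\to\Z$ onto $U^\perp$ has squared norm $H\le\frac{20}{79}$. Then, for some integer linear $z$, the projection of $f-z$ onto $U_1$ has squared norm at most $4.05H$.
\end{lemma}

\begin{lemma}\label{lem:level}
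Let $f:S_n\to\Z$ be non-zero, with projection $\ell$ onto $U_1$. Put $m=\|f\|^2$, $W=\|\ell\|^2$, $L=W/m$ and $P=\max_{i,j}|\ip\ell{x_{ij}}|$. Then
\[
L^3\le3.36u(W-P^2)+1.07P^2\le0.28W+0.79P^2.
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:removal}]
We use the notation of these two lemmas. By Lemma~\ref{lem:spec},
\begin{equation}\label{eq:H}
H\le\tfrac{80}{79}\ep(1-\ep)\le\ep(1-\ep)+\tfrac1{316}.
\end{equation}
Replace $f$ by an equivalent function for which $W$ is least; the possible values of $W$ form a discrete set. Then $W\le4.05H\le1.03$, and comparing $f$ with $f\pm x_{ij}$ shows that $P\le(1-u)/2$.

Adding an integer and changing sign, we may assume that $\alpha=\int f$ lies in $[0,n/2]$. Since $m\ge\alpha$, we have $W+H=m-u\alpha^2\ge\alpha(1-u\alpha)$. If $\alpha\ge1+\ep$, this gives $(1+\ep)(11-\ep)/12\le5.114\,\ep(1-\ep)$, which has no real solution. Hence $\int f=\ep$.

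Put $a=\int f_+$ and $b=\int f_-$, so that $a=\ep+b$ and $m\ge\ep+2b$. If $b=0$ we are done. Otherwise~\eqref{eq:Q} gives $0\ge2b-2\ip{f_-}{Mf_+}\ge2b(1-a/\rho)$, so $a\ge\rho$. Writing $\mu=(1-u)\ep\ge\frac{11}{12}\ep$, we conclude that
\[
t:=\mu+b\ge(1-u)a\ge0.3678.
\]
From $m(1-L)=H+u\ep^2$ and~\eqref{eq:H} we obtain
\begin{align}
m(1-L)&\le1.013\ep-0.929\ep^2\le0.2762,\label{eq:m}\\
2b(1-L)&\le\ep(L-\mu)+\tfrac1{316}\le\tfrac3{11}L^2+\tfrac1{316}.\label{eq:b}
\end{align}

\begin{claim}
We have $L\le0.713$, $m<0.98$ and $b<1/4$.
\end{claim}

\begin{proof}
Let $W^*=\max(W,0.7)$. Insert $W\le W^*$ and $P\le(1-u)/2$ in the first bound of Lemma~\ref{lem:level}. The resulting expression increases with $u$, so $L^3\le0.28W^*+0.166$. By~\eqref{eq:m}, also $L^3\ge(W/(W+0.2762))^3$. This function of $W$ is concave on $[0.7,1.03]$ and exceeds $0.28W+0.166$ at both endpoints. Thus $W<0.7$ and $L^3\le0.362$. The bounds on $m$ and $b$ follow from~\eqref{eq:m} and~\eqref{eq:b}.
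\end{proof}

\begin{claim}
Some coset $\mc C$ satisfies $\int_{\mc C}\ell=P\ge t-2/7$.
\end{claim}

\begin{proof}
\textbf{Case 1:} $L\le0.49$. Here~\eqref{eq:m} gives $\ep\le m\le0.542$. The quadratic in~\eqref{eq:m} increases on this range, so we may replace $\ep$ by $m$ to get $0.929m\le L+0.013$. Next,~\eqref{eq:b} gives $\ep(t-L)+0.47b\le\frac1{316}$. As $\ep+b\ge0.3678$, this forces $L\ge t-0.0087\ge0.359$. Hence $0.28W=0.28Lm\le0.3124L^2$, and Lemma~\ref{lem:level} yields
\[
0.79P^2\ge L^2(L-0.3124)\ge0.79(L-0.277)^2.
\]
The last step holds because the difference is an increasing cubic that is positive at $0.359$. So $P\ge L-0.277\ge t-2/7$.

\textbf{Case 2:} $L>0.49$. Now~\eqref{eq:m} and Lemma~\ref{lem:level} give
\begin{equation}\label{eq:P}
0.79P^2\ge L^3-\frac{0.0774L}{1-L}\ge0.79(L-0.26)^2.
\end{equation}
For the last step, the difference is positive at both ends of $[0.49,0.713]$, and its derivative is concave there and positive at $0.49$. It remains to see that $t\le L+0.025$. With $y=L-\mu$, inequality~\eqref{eq:b} gives
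\[
t-L=b-y\le\left(\frac\ep{0.574}-1\right)y+0.0056.
\]
If $y\ge0$, the product is at most $0.017$, since $y\le0.713-\frac{11}{12}\ep$. If $y<0$, then $\ep>0.49$, and the product is at most $-y\le1/(316\ep)<0.007$.

In both cases $0.359\le L\le0.713$ and $P\ge L-0.277$. On this interval~\eqref{eq:b} gives
\[
2(1-L)(b+u\ep)\le\ep\left(\tfrac{1+5L}6-\tfrac{11}{12}\ep\right)+\tfrac1{316}\le\tfrac{(1+5L)^2}{132}+\tfrac1{316}<2(1-L)(L-0.277).
\]
Thus $\ip\ell{x_{ij}}\ge-b-u\ep>-P$ for all $i,j$, and $P$ is attained with a positive sign.
\end{proof}

Let $x=\int_{\mc C}f=P+u\ep$ and $f'=f\1_{S_n\setminus\mc C}$, and put $a'=\int f'_+$ and $b'=\int f'_-$. Then $a'\le a-x=t-P\le2/7$ and $b'<1/4$. The following claim therefore shows that one of $g=f$ and $g=\1_{\mc C}-f$ is as required.

\begin{claim}
We have $\min(a',b')\le1/10$.
\end{claim}

Suppose not. Then~\eqref{eq:b} gives $L\ge0.555$. The middle term of~\eqref{eq:P} increases with $L$ on our range, so $P\ge0.3$. Thus $s=|2x-1|\le0.4$, and $m'=\|f'\|^2$ lies in $[0.2,0.68]$.

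Put $\phi=(f-x)\1_{\mc C}$ and $d=a'-b'=\ep-x$. As $f$ is integer-valued, $\|\phi\|^2=x(1-x)+\eta$ for some $\eta\ge0$. Let $V$ be the orthogonal complement of $\{1,\1_{\mc C}\}$ in $U$, and let $f_V$ be the projection of $f$ onto $V$. By Pythagoras and~\eqref{eq:H},
\begin{align*}
\|f_V\|^2=\|\phi\|^2+m'-\frac{d^2}{n-1}-H&\ge m'+\eta+(2x-1)d+\tfrac{10}{11}d^2-\tfrac1{316}\\
&\ge m'+\eta-\tfrac{11}{40}s^2-\tfrac1{316}.
\end{align*}
If $w$ is the norm of the projection of $f'$ onto $U_1$, then $\|f_V\|\le w+\sqrt\nu\|\phi\|$ by~\eqref{eq:coset}. Hence
\[
w\ge\sqrt{m'+\eta-\tfrac{11}{40}s^2-\tfrac1{316}}-\sqrt{\tfrac{11}{120}\big(\tfrac{1-s^2}4+\eta\big)}\ge\sqrt{m'-0.0472}-0.139=:w_0,
\]
since the middle expression is least at $\eta=0$ and $s=0.4$. On the other hand, applying Lemma~\ref{lem:level} to $f'$, with $L'=w^2/m'$, gives
\begin{equation}\label{eq:second}
L'(L'^2-0.28m')\le0.79\max(a',b')^2\le0.79\min\left(m'-0.1,\tfrac27\right)^2.
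\end{equation}

If $m'\le0.39$, concavity gives $w_0\ge m'+0.05$, so $L'\ge m'+0.106$. The left side of~\eqref{eq:second} then exceeds $0.79(m'-0.1)^2$ by more than $(m'-0.345)^2(m'-0.062)\ge0$. For larger $m'$, note that $w_0^2/m'$ is increasing. So $L'\ge0.511$ on $[0.39,0.47]$ and $L'\ge0.556$ on $[0.47,0.68]$. On both intervals the left side of~\eqref{eq:second} exceeds $0.066>0.79(2/7)^2$. This contradiction proves the claim and the lemma.
\end{proof}

\subsection{Families of derangements}

A negative value of $g$ at $\tau$ can lower $Q(g)$ only if $g_+$ has a lot of mass on the neighbours of $\tau$. We show that this creates many disjoint pairs among those neighbours. By symmetry we may take $\tau$ to be the identity, whose neighbourhood is the set $\mc D$ of derangements. The next lemma is also proved in Appendix~\ref{app:est}.

\begin{lemma}\label{lem:count}
Let $\mc C$ be a coset that does not contain the identity.
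\begin{enumerate}
\item[(a)] Every $\si\notin\mc C$ has at least $0.357D$ neighbours in $\mc C\cap\mc D$.
\item[(b)] Let $A$ have zero line sums, and vanish on the diagonal and on the row and column of $\mc C$. Then $\|\ell_A\1_{\mc D}\|^2\le0.406\|\ell_A\|^2$ and $\|\ell_A\1_{\mc C\cap\mc D}\|^2\le0.452\nu\|\ell_A\|^2$.
\end{enumerate}
\end{lemma}

\begin{prop}\label{prop:der}
Let $\mc C$ be a coset and $\tau\notin\mc C$. If $\mc A$ is a family of neighbours of $\tau$ with $|\mc A|\ge D$ and $0<|\mc A\setminus\mc C|\le\frac27N$, then $\disj(\mc A)>\frac N{10}(|\mc A|-D)$.
\end{prop}

\begin{proof}
Let $\tau$ be the identity. Put $\mc X=\mc A\cap\mc C$ and $\mc Z=\mc A\setminus\mc C$, with sizes $\xi D$ and $\zeta D$. The function $\phi=\1_{\mc X}-\xi\1_{\mc C\cap\mc D}$ has $\int\phi=0$ and $\|\phi\|^2=\rho\xi(1-\xi)$. Write $\phi=\ell+\psi$ with $\ell\in U_1$ and $\psi\in U^\perp$, so that $M\phi=M\psi-\ell$.

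By~\eqref{eq:lin}, Lemma~\ref{lem:count}(b) applies to $\ell$. Its second bound and $\|\ell\|^2=\ip\phi\ell$ give $\|\ell\|^2\le0.452\nu\|\phi\|^2$. Its first bound then gives $\|\ell\1_{\mc Z}\|^2\le0.406\cdot0.452\nu\|\phi\|^2$.

Since $\mc C$ is intersecting, $M\phi$ vanishes on $\mc C$. Hence $\ip\psi{M\psi}=\|\ell\|^2$, and $\|(M\psi)\1_{\mc C}\|^2=\nu\|\ell\|^2$ by~\eqref{eq:coset}. By Lemma~\ref{lem:spec}, the operator $(M-\nu-\frac1{80})(M+\frac1{80})$ is negative semidefinite on $U^\perp$, so
\[
\|M\psi\|^2\le\nu\|\ell\|^2+\tfrac1{80}\left(\nu+\tfrac1{80}\right)\|\phi\|^2.
\]
The first term on the right is exactly the contribution of $\mc C$. Therefore
\[
|\ip{\1_{\mc Z}}{M\phi}|\le\gamma\|\1_{\mc Z}\|\|\phi\|,\qquad\text{where }\gamma=\sqrt{0.406\cdot0.452\nu}+\sqrt{\tfrac1{80}\left(\nu+\tfrac1{80}\right)}.
\]

For $n\le16$ set $\beta=0.255$; in this range $\zeta\le0.729$ and $\gamma^2<0.0275$. For $n\ge17$ set $\beta=0.272$; now $\zeta\le0.777$ and $\gamma^2<0.0191$. In both ranges $\beta\rho\ge\frac1{10}$ and
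\begin{equation}\label{eq:disc}
4\beta(0.357-\beta)(1-\zeta)>\gamma^2.
\end{equation}
As $\disj(\mc A)\ge ND\ip{\1_{\mc Z}}{M\1_{\mc X}}$, Lemma~\ref{lem:count}(a) shows that
\[
\frac{\disj(\mc A)}{\rho ND}-\beta(\xi+\zeta-1)\ge(0.357-\beta)\xi\zeta+\beta(1-\zeta)(1-\xi)-\gamma\sqrt{\xi\zeta(1-\xi)}.
\]
By~\eqref{eq:disc}, the right side is a positive definite form in $\sqrt{\xi\zeta}$ and $\sqrt{1-\xi}$. These are not both zero, since $\zeta>0$, and the proposition follows.
\end{proof}

\subsection{Supersaturation}

We now combine the removal lemma with Proposition~\ref{prop:der}.

\begin{proof}[Proof of Theorem~\ref{thm:int}]
Take $g$ from Lemma~\ref{lem:removal}. By~\eqref{eq:Q}, $\int g(g-1)+\ip g{Mg}\le0$. If $g\ge0$, both terms vanish, and $g$ is the characteristic function of an intersecting family. So assume the second alternative of the lemma. It suffices to show that $g\ge0$ or $\1_{\mc C}-g\ge0$, since the same argument applies to $\1_{\mc C}-g$.

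Let $\mc A=\{\si:g(\si)>0\}$, and put $g_1=g_+-\1_{\mc A}$, $g_2=g_-\1_{\mc C}$ and $g_3=g_--g_2$. Then $g(g-1)\ge2(g_1+g_2+g_3)$. Moreover, $Mg_+\le\frac2{7\rho}<\frac45$ on $\mc C$, and $Mg_3\le\frac1{10\rho}<\frac45$ everywhere. Expanding $\ip g{Mg}$ and discarding non-negative terms gives
\begin{equation}\label{eq:final}
0\ge\frac15\int(g_1+g_2)+\frac{\disj(\mc A)}{ND}+\ip{g_3}{1-M\1_{\mc A}}.
\end{equation}
Choose $\tau\notin\mc C$ whose set $\mc A_\tau$ of neighbours in $\mc A$ is largest. If $|\mc A_\tau|<D$, then~\eqref{eq:final} forces $g_2=g_3=0$, and so $g\ge0$.

Otherwise the last term of~\eqref{eq:final} is at least $-(|\mc A_\tau|-D)/(10D)$, and Proposition~\ref{prop:der} forces $\mc A_\tau\subseteq\mc C$. Thus $\mc A_\tau$ consists of all $D$ neighbours of $\tau$ in $\mc C$. Every term of~\eqref{eq:final} is now non-negative, so $g_1=0$ and $\mc A$ is intersecting. By Lemma~\ref{lem:count}(a), $\mc A\subseteq\mc C$, and hence $g\le\1_{\mc C}$.
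\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:equality} for $n\ge12$]
An intersecting family $\mc I$ has $|\mc I|\le N$, and so $Q(\1_{\mc I})=0$. By Theorem~\ref{thm:int}, it follows that $Q(f)\ge0$ for every integer-valued $f$, with equality exactly when $f$ is equivalent to such a function $\1_{\mc I}$. Now apply~\eqref{eq:QF}.
\end{proof}

\section{Supersaturation for small $n$}\label{sec:small}

We regard a \emph{Latin square} as a set of $n$ pairwise disjoint permutations. Deza and Frankl~\cite{DF} obtained their bound from the average number of members of a family in a Latin square. We use the second moment as well, which requires the pairs in our squares to be evenly distributed. The \emph{type} of a disjoint pair $\{\si,\pi\}$ is the cycle type of $\pi\si^{-1}$.

\begin{prop}\label{prop:latin}
Let $2\le n\le11$ and $n\ne5$. There is a probability distribution on Latin squares of order $n$ under which the expected number of pairs of each type is proportional to the number of derangements of that type.
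\end{prop}

The distributions are given explicitly in Appendix~\ref{app:latin}. With them, the theorem becomes an average of hypermetric inequalities, in the terminology of~\cite{DL}.

\begin{proof}[Proof of Theorem~\ref{thm:main} for $n\le11$]
Choose a Latin square as in Proposition~\ref{prop:latin}, and multiply it on the left and on the right by independent uniform permutations to get $\mc L$. These multiplications act transitively on the pairs of each type. So all vertices of the derangement graph are equally likely to lie in $\mc L$, and so are all edges. For $f:S_n\to\Z$, the integer $Y=\sum_{\si\in\mc L}f(\si)$ therefore has mean $\int f=k+\ep$ and second moment $\int f^2+\ip f{Mf}$. By~\eqref{eq:Q}, $Q(f)$ is the expectation of $(Y-k)(Y-k-1)\ge0$. Now apply~\eqref{eq:QF}.
\end{proof}

\section{Concluding remarks}\label{sec:conc}

\subsection{The case $n=5$}
Proposition~\ref{prop:latin} is false for $n=5$. A Latin square of this order has either none or four of its ten pairs of type $(3,2)$, whereas $20$ of the $44$ derangements have this type. The family $\mc T(5,s)$ is optimal for $s\le24$, by complementation for $s\ge96$, and for multiples of $24$ by~\cite{BDLST}. We know no counterexample at other sizes, but there is a near miss. The $31$ permutations with at least two fixed points span $80$ disjoint pairs, and $\disj(\mc T(5,31))=77$.

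\subsection{Latin squares of larger order}
Does Proposition~\ref{prop:latin} hold for all $n\ge6$? Equivalently, does the derangement graph have a fractional decomposition into cliques of order $n$? This would give a uniform proof of Theorem~\ref{thm:main}. It would also be interesting to know whether Theorem~\ref{thm:equality} extends to $6\le n\le11$.

\appendix

\section{Linear functions and derangements}\label{app:est}

Here we prove Lemmas~\ref{lem:round}, \ref{lem:level} and~\ref{lem:count}. Throughout, $n\ge12$.

\subsection{Some preliminaries}

For a function $g$ on $S_n$, let $g_0$, $g_1$ and $g_2$ now denote its projections onto the constants, $U_1$ and $U^\perp$. We write $e(y)=\exp(2\pi\mathrm iy)$.

\begin{lemma}\label{lem:two}
Let $\Phi$ be a real matrix indexed by the ordered pairs of distinct elements of $[n]$, and let $g(\si)=\sum_{i\ne i'}\Phi\big((i,i'),(\si(i),\si(i'))\big)$. Then $\frac{n(n-3)}2\E g_2^2\le|\Phi|^2$. If reversing either one of the two pairs always preserves $\Phi$, or always changes its sign, then
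\[
g_0^2+(n-1)\E g_1^2+\tfrac{n(n-3)}2\E g_2^2\le|\Phi|^2.
\]
\end{lemma}

\begin{proof}
The permutation representation on ordered pairs has symmetric part $[n]\oplus[n-1,1]\oplus[n-2,2]$ and antisymmetric part $[n-1,1]\oplus[n-2,1,1]$. So $g$ is a sum of five matrix coefficients, given by the diagonal blocks $\Phi_V$ of $\Phi$ on these summands $V$. By Schur orthogonality, the term for $V$ has mean square $|\Phi_V|^2/\dim V$, and terms for non-isomorphic summands are orthogonal. The function $g_2$ comes from $[n-2,2]$ and $[n-2,1,1]$, both of dimension at least $n(n-3)/2$. Under the extra hypothesis, only one copy of $[n-1,1]$ contributes to $g_1$.
\end{proof}

\begin{lemma}\label{lem:circle}
Let $y_1,\dots,y_n$ be real, and let $\varphi=|\frac1n\sum_je(y_j)|$. Then some real $r$ satisfies $\sum_j\operatorname{dist}(y_j-r,\Z)^2\le\frac n{12}(1-\varphi^2)$.
\end{lemma}

\begin{proof}
Translate so that $\sum e(y_j)=n\varphi$. Since $\operatorname{dist}(y,\Z)^2\le\frac18(1-\cos2\pi y)$, the choice $r=0$ gives at most $n(1-\varphi)/8$, which suffices if $\varphi\ge\frac12$. Otherwise choose $r\in[0,1]$ with density $1+\cos2\pi r$. The sum then has expectation $n(\frac1{12}-\frac\varphi{2\pi^2})\le\frac n{12}(1-\varphi^2)$.
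\end{proof}

\subsection{Proof of Lemma~\ref{lem:round}}

Write $f=f_0+\ell_A+h$ with $h=f_2$, and let $Z$ be the matrix with entries $e(a_{ij})$. We show that $Z$ is close to having rank one, using the random transposition pair from Stein's method~\cite{Stein}, and then round $A$.

Let $F=e(f_0+\ell_A)$. As $f$ is integer-valued, $F=e(-h)$. Put $p_i=\E|F_i|^2$, so that $p_0+p_1+p_2=1$. Let $G(\si)$ be the average of $F(\si\pi)/F(\si)$ over all transpositions $\pi$. Then $\E[FG]=\E F$, and
\[
G(\si)=\frac1{n(n-1)}\sum_{i\ne i'}Z_{i\si(i')}Z_{i'\si(i)}\overline{Z_{i\si(i)}Z_{i'\si(i')}}.
\]
Let $\kappa=\E G$. The eigenvalues $\omega=\omega_1\ge\dots\ge\omega_n\ge0$ of $Z^*Z/n^2$ sum to $1$, and expanding the trace of the square gives
\begin{equation}\label{eq:trace}
\sum_i\omega_i^2=1-(1-u)^2(1-\kappa).
\end{equation}
In particular, $\kappa$ is real and $\kappa>-1$.

Lemma~\ref{lem:two}, applied to the real and imaginary parts of $G$, gives $(n-1)\E|G_1|^2+\frac{n(n-3)}2\E|G_2|^2\le1-\kappa^2$. Also $(1-\kappa)\E F=\E[F_1G_1]+\E[F_2G_2]$. By Cauchy--Schwarz,
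\[
(1-\kappa)^2p_0\le\frac{1-\kappa^2}{n-1}\left(p_1+\tfrac{11}{54}p_2\right).
\]
Writing $R_0=(n-1)\frac{1-\kappa}{1+\kappa}$, we deduce that
\begin{equation}\label{eq:R}
(1+R_0)p_0+\tfrac{43}{54}p_2\le1.
\end{equation}

We next use the known Wilker-type inequality $2\sin^2y\le y^2+y\sin y\cos y$. It is clear for $|y|\ge2$. For $|y|<\pi$ it holds because the power series of $y^2/\sin^2y+y\cot y-2$ has non-negative coefficients. Take $y=\pi h$, and put $\vartheta=\pi^2H/n\le0.2083$. Since $\E[hF]=\E[hF_2]$, we get
\[
\sqrt{p_0}\ge\E\cos2\pi h\ge1-\vartheta-\tfrac\pi2\E[h\sin2\pi h]\ge1-\vartheta-\tfrac12\sqrt{\vartheta p_2}.
\]
With~\eqref{eq:R} and Cauchy--Schwarz, this gives $(1-\vartheta)^2\le\frac1{1+R_0}+\frac{27}{86}\vartheta$. Hence $R_0\le R:=3.76\vartheta$. Put $X=(1-u)R$, which is at most $0.718$. By~\eqref{eq:trace},
\[
1-\sum_i\omega_i^2\le\frac{2(1-u)^2R}{n-1+R}\le2uX(1-uX),
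\]
where the second step holds whenever $R\le2$. Since $\sum\omega_i^2$ is at most both $\omega$ and $1-2\omega(1-\omega)$, it follows that $\omega\ge1-uX$.

Let $v$ be an eigenvector for $\omega$ with $\sum|v_j|^2=n$. The diagonal entries of $Z^*Z$ equal $n$, so the numbers $y_j=1-\omega|v_j|^2$ are non-negative. Their sum is at most $X$. Therefore
\[
\sqrt\omega\sum_j|v_j|=\sum_j\sqrt{1-y_j}\ge n-X',\qquad\text{where }X'=\frac X{1+\sqrt{1-X}}.
\]
Write $v_j=|v_j|e(c_j)$, and let $\varphi_i=|\frac1n\sum_je(a_{ij}+c_j)|$. Projecting the vector $(e(c_j))_j$ onto $v$ shows that $\sum_i\varphi_i^2\ge\frac\omega n(\sum_j|v_j|)^2\ge n-2X'$. By Lemma~\ref{lem:circle}, applied in each row, there are reals $r_i$ and integers $z_{ij}$ with
\[
\sum_{i,j}(a_{ij}-z_{ij}+c_j-r_i)^2\le\frac{nX'}6.
\]
Take $z=\sum z_{ij}x_{ij}$. Centring the lines of a matrix does not increase its norm. So, by~\eqref{eq:lin},
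\[
\|(f-z)_1\|^2\le\frac{nX'}{6(1-u)}=\frac{3.76\pi^2H}{6(1+\sqrt{1-X})}\le4.05H.\qquad\qed
\]

\subsection{Proof of Lemma~\ref{lem:level}}

Write $\ell=\ell_A$, where $A$ has zero line sums. Let $S_2=|A|^2$ and $S_4=\sum a_{ij}^4$. Let $r_i$ and $c_j$ be the sums of squares in row $i$ and column $j$, and put $T=\sum r_i^2+\sum c_j^2$. As the lines sum to zero, $r_i,c_j\ge\frac n{n-1}a_{ij}^2$, and so $T\ge\frac{2n}{n-1}S_4$.

Centring the minor of $a_{ij}$ and applying~\eqref{eq:lin} in $S_{n-1}$, we find
\[
\ip{\ell^2}{x_{ij}}=\frac{n^2a_{ij}^2}{(n-1)(n-2)}+\frac1{n-2}\left(S_2-\frac n{n-1}(r_i+c_j)\right).
\]
By~\eqref{eq:lin}, this determines $(\ell^2)_1$. We bound $(\ell^2)_2$ by Lemma~\ref{lem:two}, with $\Phi((i,i'),(j,j'))=a_{ij}a_{i'j'}$. Adding the three components gives
\[
\int\ell^4\le\frac{W^2}n+\frac{n^3}{(n-1)(n-2)^2}\left(S_4-\frac Tn+\frac{S_2^2}{n^2}\right)+\frac2{n-3}(S_2^2-T+S_4).
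\]
Insert the bound on $T$, and then $S_2=(1-u)W$ and $S_4\le(1-u)^3P^2W$. This gives $\int\ell^4\le W(k_1P^2+k_2W)$, where
\[
k_1=\frac{(n-1)(n-3)}{(n-2)^2}-\frac{2(n+1)(n-1)^2}{n^3(n-3)},\qquad k_2=\frac1n+\frac{n-1}{n(n-2)^2}+\frac{2(n-1)^2}{n^2(n-3)}.
\]
Here $k_2\le3.36u\le0.28$ and $k_1+k_2\le1+u-2u^2\le1.07$. Also $P^2\le W$, by Cauchy--Schwarz. Finally, $|f|^{4/3}\le f^2$, so H\"older's inequality gives $W^4=\ip f\ell^4\le m^3\int\ell^4$. Thus $L^3\le k_2(W-P^2)+(k_1+k_2)P^2$, which implies both bounds. \qed

\subsection{Proof of Lemma~\ref{lem:count}(a)}

We use matching polynomials; see~\cite{Godsil}. Let $m=n-1$, and delete the row and column of $\mc C$. The remaining cells of $\si$ and of the identity form a subgraph of $K_{m,m}$ with maximum degree at most $2$ and with $E\le2m-2$ edges. Its components are cycles and at least two paths, where an isolated vertex counts as a path. Let $r_k$ be its number of $k$-edge matchings, and put $p(t)=\sum(-1)^kr_kt^{m-k}$. By inclusion--exclusion, the number we want is $\int_0^\infty e^{-t}p(t)\,dt$.

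For $t=(w+1/w)^2$, the value $p(t)$ is a product over the components. A cycle on $v$ vertices contributes $w^v+w^{-v}$, and a path contributes $w^v+w^{v-2}+\dots+w^{-v}$. With $z=w^2\ge1$, it follows that $p(t)\ge z^m(1+1/z)^2$. Using $e^{-1/z}\ge1-1/z$, we get
\[
\int_4^\infty e^{-t}p(t)\,dt\ge e^{-2}\int_0^\infty e^{-z}z^m\left(1+\frac1z\right)\left(1-\frac2{z^2}\right)dz,
\]
where the range could be extended because the integrand is negative for $z<1$. The right side equals $e^{-2}(m!+(m-1)!)\big(1-\frac2{(m+1)(m-2)}\big)>0.361D$.

The roots of $p$ lie in $[0,4]$, have sum $E$, and have sum of squares $E^2-2r_2\le3E$. So the mean squared distance from $t\ge0$ to a root is at most $\max(t^2,6)$, and AM--GM gives $|p(t)|\le t^m+6^{m/2}$. The interval $[0,4]$ thus contributes at most $6^{m/2}+e^{-4}4^{m+1}/(m-3)<0.004D$ in absolute value. \qed

\subsection{Proof of Lemma~\ref{lem:count}(b)}

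Let $\mc D_m$ be the set of derangements in $S_m$. For $m\ge10$, put $c_m=d_{m-1}+2(d_{m-2}+d_{m-3}+d_{m-4})$. This differs by at most $1$ from $\frac{(m-2)!}e\big(m+1+\frac2{m-3}\big)$.

\begin{claim}
For any $m\times m$ matrix $B$, the mean of $\ell_B$ on $\mc D_m$ is $\bar\ell=\frac1{m-1}\sum_{i\ne j}b_{ij}$, and $\sum_{\si\in\mc D_m}(\ell_B(\si)-\bar\ell)^2\le c_m\sum_{i\ne j}b_{ij}^2$.
\end{claim}

\begin{proof}
The mean is clear by symmetry. Project $B$ onto the matrices with zero diagonal and zero line sums. This changes $\ell_B$ on $\mc D_m$ by a constant and does not increase the right side, so we may assume $B$ is such a matrix. Each off-diagonal cell lies in $d_{m-1}+d_{m-2}$ derangements. Two such cells $(i,j)$ and $(i',j')$ with no common line lie in
\[
d_{m-2}+2d_{m-3}+d_{m-4}-(d_{m-3}+d_{m-4})(\delta_{ij'}+\delta_{i'j})+d_{m-4}\delta_{ij'}\delta_{i'j}
\]
derangements. Expanding the square therefore gives $(c_m-d_{m-4})|B|^2+d_{m-4}\sum b_{ij}b_{ji}\le c_m|B|^2$.
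\end{proof}

The first bound of the lemma follows from~\eqref{eq:lin}, since $(1-u)c_n/N\le0.406$.

For the second, let $\mc C=\mc T_{(i,j)}$ and $y=a_{ji}$. The members of $\mc C\cap\mc D$ with $\si(j)\ne i$ form a copy of $\mc D_{n-1}$, on which $\ell_A$ has mean $-y/(n-2)$. The others form a copy of $\mc D_{n-2}$, on which the mean is $(n-2)y/(n-3)$. By the claim,
\[
\sum_{\si\in\mc C\cap\mc D}\ell_A(\si)^2\le(c_{n-1}+c_{n-2})(|A|^2-y^2)+\left(\frac{d_{n-1}}{(n-2)^2}+\frac{(n-2)^2d_{n-2}}{(n-3)^2}\right)y^2.
\]
Up to errors of at most $2$, the two coefficients are $(n-3)!/e$ times
\[
n+1+\tfrac2{n-4}+\tfrac2{n-3}+\tfrac2{(n-3)(n-5)}\qquad\text{and}\qquad n+1+\tfrac1{n-2}+\tfrac3{n-3}+\tfrac1{(n-3)^2}.
\]
The first coefficient is the larger, and it is at most $0.452N/(n-2)$. Since $|A|^2/(n-2)=\nu\|\ell_A\|^2$, this completes the proof. \qed

\section{Latin squares}\label{app:latin}

Here we prove Proposition~\ref{prop:latin}. For $n\le4$ the cyclic Latin square alone will do. For $6\le n\le11$ we list squares with their \emph{profiles}, which count the pairs of each type, and with positive weights. In each table, the weighted sum of the profiles is $K$ times the vector that counts the derangements of each type. Normalising the weights gives the required distribution.

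The ground set is $\{0,\dots,n-1\}$, with \texttt a standing for $10$, and a permutation is written as the word $\si(0)\si(1)\dots\si(n-1)$. A group in the first column stands for its regular representation. Otherwise that column names a permutation $c$. The entry $q$ means $(0\ 1\ \cdots\ q-1)$, and $q^r$ means the product of $r$ such cycles on consecutive blocks. The square consists of all conjugates of the listed permutations by powers of $c$. The notation $d{:}w$ means the permutation that adds $d$ modulo $q$ on $\{0,\dots,q-1\}$ and whose word ends in $w$. Conjugation preserves types, so a profile can be checked on one pair from each orbit, and there are at most $13$ orbits. Types are written as strings of parts, except that $10$ and $11$ are single cycles.

\medskip
\noindent\textbf{Order 6} ($K=24$). The types $6,42,33,222$ have $120,90,40,15$ derangements.
\begin{center}\scriptsize
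\begin{tabular}{lllr}\hline
\sq{\Z_6}{}{6,0,6,3}{100}
\sq{5}{id 524130}{0,15,0,0}{9}
\sq{4}{024513 2:45 3:54}{8,7,0,0}{255}
\sq{4}{034512 1:45 3:54}{4,4,6,1}{60}
\hline\end{tabular}
\end{center}

\medskip
\noindent\textbf{Order 7} ($K=21$). The types $7,52,43,322$ have $720,504,420,210$ derangements.
\begin{center}\scriptsize
\begin{tabular}{lllr}\hline
\sq{\Z_7}{}{21,0,0,0}{76}
\sq{7}{0361542}{0,0,0,21}{112}
\sq{4}{0456123 1:546 2:654 3:465}{4,8,2,7}{294}
\sq{3^2}{id 1436520 6045213}{9,6,6,0}{1372}
\hline\end{tabular}
\end{center}

\medskip
\noindent\textbf{Order 8} ($K=24$). The types 8, 62, 53, 44, 422, 332, 2222 have 5040, 3360, 2688, 1260, 1260, 1120, 105 derangements.
\begin{center}\scriptsize
\begin{tabular}{lllr}\hline
\sq{\Z_8}{}{16,0,0,8,0,0,4}{630}
\sq{7}{id 72461350}{0,21,0,0,0,7,0}{1745}
\sq{5}{02567134 2:657 3:576 4:765}{15,5,8,0,0,0,0}{1638}
\sq{5}{02567134 2:765 3:576 4:657}{10,5,8,0,5,0,0}{3108}
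\sq{5}{02567134 2:576 3:657 4:765}{10,5,8,0,0,5,0}{2373}
\sq{5}{04567123 1:657 2:576 4:765}{10,0,3,10,5,0,0}{2520}
\sq{3^2}{id 12045376 43650712 27561034}{9,12,0,0,3,4,0}{700}
\hline\end{tabular}
\end{center}

\medskip
\noindent\textbf{Order 9} ($K=315$). The types 9, 72, 63, 54, 522, 432, 333, 3222 have 40320, 25920, 20160, 18144, 9072, 15120, 2240, 2520 derangements.
\begin{center}\scriptsize
\begin{tabular}{lllr}\hline
\sq{\Z_9}{}{27,0,0,0,0,0,9,0}{5640}
\sq{\Z_3\times\Z_3}{}{0,0,0,0,0,0,36,0}{18190}
\sq{5}{056781234 1:5768 2:8675 3:6857 4:7586}{10,20,0,0,6,0,0,0}{123768}
\sq{5}{056781234 1:8675 2:5768 3:6857 4:7586}{10,10,10,0,6,0,0,0}{76788}
\sq{5}{056781234 1:6785 2:7658 3:5876 4:8567}{10,10,0,10,6,0,0,0}{13284}
\sq{3^3}{036157482 175382640 263571804}{6,0,6,6,3,9,0,6}{132300}
\sq{3^3}{036157482 108735624 357602841}{15,6,6,6,0,3,0,0}{405540}
\sq{3^3}{084163752 175046328 257604831}{9,6,6,6,3,6,0,0}{392580}
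\hline\end{tabular}
\end{center}

\medskip
\noindent\textbf{Order 10} ($K=10$). The types 10, 82, 73, 64, 55, 622, 532, 442, 433, 4222, 3322, 22222 have 362880, 226800, 172800, 151200, 72576, 75600, 120960, 56700, 50400, 18900, 25200, 945 derangements.
\begin{center}\scriptsize
\begin{tabular}{lllr}\hline
\sq{\Z_{10}}{}{20,0,0,0,20,0,0,0,0,0,0,5}{1890}
\sq{5}{5678901234 0:67895 1:56789 2:95678 3:89567 4:78956}{25,0,0,0,20,0,0,0,0,0,0,0}{15687}
\sq{5}{5678901234 0:59876 1:65987 2:76598 3:87659 4:98765}{0,0,0,0,20,0,0,25,0,0,0,0}{18711}
\sq{5^2}{5241309876 0869754321}{20,0,0,20,0,0,0,5,0,0,0,0}{19845}
\sq{6}{0672891345 1:7896 2:8967 3:9678 4:6789}{24,0,6,9,0,0,0,0,0,4,2,0}{38500}
\sq{6}{0267891345 2:6789 3:7896 4:8967 5:9678}{12,6,6,3,0,0,12,0,0,1,5,0}{35000}
\sq{7}{0465789123 1:978 5:789 6:897}{7,14,3,7,0,0,7,0,7,0,0,0}{72000}
\sq{7}{0465789123 1:789 5:978 6:897}{7,14,3,7,0,7,7,0,0,0,0,0}{22800}
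\sq{7}{0275389146 3:987 4:798 5:879}{14,21,3,0,0,0,7,0,0,0,0,0}{18000}
\sq{7}{0275389146 3:879 4:798 5:987}{14,21,3,0,0,7,0,0,0,0,0,0}{16800}
\sq{7}{0367589124 3:897 5:789 6:978}{0,0,24,0,0,21,0,0,0,0,0,0}{22800}
\sq{7}{0367589124 3:789 5:978 6:897}{21,0,24,0,0,0,0,0,0,0,0,0}{14625}
\hline\end{tabular}
\end{center}

\medskip
\noindent\textbf{Order 11} ($K=42$). The types 11, 92, 83, 74, 65, 722, 632, 542, 533, 443, 5222, 4322, 3332, 32222 have 3628800, 2217600, 1663200, 1425600, 1330560, 712800, 1108800, 997920, 443520, 415800, 166320, 415800, 123200, 34650 derangements.
\begin{center}\scriptsize
\begin{tabular}{lllr}\hline
\sq{\Z_{11}}{}{55,0,0,0,0,0,0,0,0,0,0,0,0,0}{6620236/11}
\sq{5^2}{id 6a379854201 241576803a9}{20,10,10,5,5,0,0,5,0,0,0,0,0,0}{2279816}
\sq{5^2}{id 52413a98760 a8697031425}{0,20,5,0,0,0,10,10,0,5,0,5,0,0}{1700314}
\sq{5^2}{id 52413a79680 a9876031425}{0,0,10,0,20,0,0,10,10,5,0,0,0,0}{1351042}
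\sq{5^2}{id 52413a98760 a9876043215}{0,0,5,0,0,0,10,0,10,0,0,25,0,5}{291060}
\sq{7}{054789a1236 1:a987 3:87a9 5:9a78 6:789a}{14,7,7,14,0,6,7,0,0,0,0,0,0,0}{848430}
\sq{7}{054789a1236 1:a987 3:9a78 5:87a9 6:789a}{14,0,7,14,0,6,7,0,0,0,7,0,0,0}{997920}
\sq{7}{054789a1236 1:9a78 3:a987 5:87a9 6:789a}{14,0,7,14,0,6,7,0,0,0,0,7,0,0}{240790}
\sq{7}{054789a1236 1:a879 3:79a8 5:978a 6:8a97}{14,7,0,0,14,6,7,0,0,0,0,0,7,0}{739200}
\sq{7}{054789a1236 1:87a9 3:789a 5:9a78 6:a987}{14,21,0,7,0,6,7,0,0,0,0,0,0,0}{594385}
\sq{7}{054789a1236 1:a987 3:789a 5:87a9 6:9a78}{14,7,14,7,0,6,7,0,0,0,0,0,0,0}{387255}
\sq{7}{036789a1245 1:9a87 3:a978 5:879a 6:78a9}{7,0,0,28,0,6,0,0,7,7,0,0,0,0}{315260}
\sq{7}{065789a1234 1:8a97 2:a879 4:978a 6:79a8}{21,28,0,0,0,6,0,0,0,0,0,0,0,0}{358160}
\sq{7}{037289a1456 1:7a98 3:89a7 4:a789 5:987a}{21,0,7,7,14,6,0,0,0,0,0,0,0,0}{508200}
\hline\end{tabular}
\end{center}

\end{document}
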